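# Crystalline ground states and real-time glassiness in a weakly driven kagome Rydberg atom array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo simulations of Rydberg atoms on the kagome lattice have indicated a disorder-free glass between two solids, whereas later variational studies found none. We treat the same Hamiltonian rigorously at weak drive, with bounds uniform in the system size. Away from two special detunings, the interval between the staggered and nematic solids is filled by a gapped, 18-fold degenerate herringbone crystal, so it contains no equilibrium glass. Glassiness does occur in real time. For almost every detuning, an $L\times L$ array has more than $2^L$ states, typically without superlattice Bragg peaks, whose Edwards-Anderson parameter stays near one for a stretched-exponentially long time. Between the two solids, this time is exponential in the inverse drive. At one special detuning, we also prove that the classical entropy is extensive and that a distinct regime survives at arbitrarily weak drive.

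*Introduction.—*Rydberg atom arrays realize frustrated quantum Ising models with tunable geometry [1]. On the kagome lattice, Samajdar *et al.* [2] found a staggered solid at filling $1/6$, a nematic solid at $1/3$, and a correlated region between them. By comparing classical candidates, they also identified degenerate "string" states at filling $2/9$. They noted that second-order perturbation theory favors maximally kinked strings, although their density-matrix renormalization group calculations gave straight ones. Classical crystals of the untruncated model were searched numerically in Ref. [6].

Yan *et al.* [3] reported that the correlated region is a glass. Their evidence was a large Edwards-Anderson parameter, the absence of Bragg peaks, and slow relaxation in imaginary time and Monte Carlo time. Hibat-Allah *et al.* [4] found a paramagnet instead and attributed the signal to autocorrelations. A recent tensor-network study of the untruncated model also found no glass [5]. These studies are numerical and concern at most a few hundred atoms. They do not establish whether the unitary dynamics is glassy.

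Here we answer both the static and the dynamic question at weak drive. The answers differ: the equilibrium state is a crystal, while irregular patterns remain frozen for nonperturbatively long times. The proofs are in the Supplemental Material (SM). They require a much weaker drive than was simulated in Refs. [3–5], a limitation discussed at the end.

*Model and dimer description.—*We use the Hamiltonian of Ref. [3], with van der Waals interactions kept through third neighbors:

$$
H=H_0+\frac{\Omega}{2}\sum_e\sigma^x_e,\qquad
H_0=-\delta\sum_e n_e+\sum_{e<e'}V_{ee'}n_en_{e'} .\tag{1}
$$

Energies are measured in units of the third-neighbor coupling, so

$$V_1=64,\qquad V_2=64/27,\qquad V_3=1 .$$

In the notation of Ref. [3], our $\Omega$ equals $64/R_b^6$.

Atoms are the edges $e$ of a triangular lattice, and excited atoms are dimers. Two dimers meeting at $60^\circ$, $120^\circ$ or $180^\circ$ cost $V_1$, $V_2$ or $V_3$, respectively. Dimers on opposite sides of a rhombus also cost $V_3$. Let $u_j$ be the lattice vector at angle $60^\circ j$, and write vertices as $(x,y)=xu_0+yu_1$. We work on an $L\times L$ torus with $N=3L^2$ atoms and $L$ divisible by 12. Positive constants $c,C$ may depend on $\delta$, but not on $\Omega$ or $L$.

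All three crystals are *rod patterns*. Divide the values of $m=x-y$ into consecutive intervals. In alternate intervals, occupy all $u_0$ edges or all $u_1$ edges having both ends in that interval. An interval of $\ell+1$ values then contains parallel rods of $\ell$ dimers. Let $\mathcal G$ be the set of symmetry images of the following pattern.

| Detuning | Crystal | Rod length | Filling | Size of $\mathcal G$ |
|---|---|---|---|---|
| $0<\delta<4$ | staggered | $1$ | $1/6$ | 12 |
| $4<\delta<7$ | herringbone | $2$ | $2/9$ | 18 |
| $7<\delta\le8$ | nematic | $\infty$ | $1/3$ | 3 |

*Phase diagram.—*The classical thresholds 4 and 7 were proposed in Ref. [2]. We prove them by an inequality on twelve atoms, and then determine the quantum ground states.

**Theorem 1.** *Let $\delta\in(0,8]\setminus\{4,7\}$. There is $\Omega_0>0$, uniform on compact subsets of this range, such that the following hold for $0<\Omega<\Omega_0$ and all sufficiently large $L$.*

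*(a) The lowest $|\mathcal G|$ levels of $H$ have a splitting smaller than any inverse power of $L$. The gap above them is at least $c\Omega^2$ for the herringbone, and at least $c$ for the other two crystals.*

*(b) Their eigenspace is spanned by the states $U|p\rangle$, $p\in\mathcal G$, where $U$ is a quasi-local unitary. In each such state, $|\langle n_e\rangle-p_e|\le C\Omega^2$ for every atom.*

*(c) For $\beta\propto L$, as in Ref. [3], the Gibbs state approaches the uniform mixture of these states in trace norm as $L\to\infty$.*

The equilibrium state thus has finitely many periodic components, Bragg peaks and a gap.

The selection of the herringbone has a simple origin. We call the classical ground states for $4<\delta<7$ *string configurations*. In each of them, a singly blockaded atom feels an interaction $V_1+\alpha+\alpha'$, where $\alpha$ and $\alpha'$ come from the two ends of its edge. The numbers of ends of each kind are fixed, and only their pairing varies. The second-order energy gain is convex in $\alpha+\alpha'$, so it favors pairing the smallest values. This local rule forces the herringbone.

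Straight strings lie higher by $J\Omega^2/18+O(\Omega^3)$ per atom, where

$$
J=\frac{2(V_2-1)^2}{(67-\delta)(66+V_2-\delta)(65+2V_2-\delta)}<1.7\times10^{-5}.\tag{2}
$$

Theorem 1 therefore turns the second-order preference noted in Ref. [2] into long-range order, despite the very small selection energy.

*Transition regions.—*Theorem 1 leaves two windows, which shrink to $\delta=4$ and $\delta=7$ as $\Omega\to0$. Only there could an equilibrium glass reach the weak-drive limit in this range of detunings. The first window contains more than a boundary between two crystals. Call a vertex a *defect* relative to a set of crystals if the configuration within 30 lattice steps of it matches none of them.

**Theorem 2.** *Let $L$ be large and divisible by 60. At $\delta=4$, $H_0$ has at least $e^{cL^2}$ ground states. Moreover, there is a constant $\nu$ with the following property. At $\delta=4+\nu\Omega^2$ and all small $\Omega>0$, the ground state of $H$ has a density at least $c$ of defects relative to the staggered and herringbone crystals together.*

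The cause is a second-order resonance that moves a dimer from a rod of length 2 to a rod of length 1. The disordered point examined in Ref. [4] has $\delta/V_3\approx3.84$. This suggests, but does not prove, that the correlated region grows out of this resonance.

*Glassy dynamics.—*We use the diagnostic of Ref. [3], now evaluated under $e^{-iHt}$:

$$
q_{\rm EA}(t)=\frac{\sum_e(\langle n_e(t)\rangle-\rho)^2}{N\rho(1-\rho)},\qquad
\rho=\frac1N\sum_e\langle n_e(t)\rangle .
$$

Say that $\delta$ has exponent $\tau$ if, for some $\kappa>0$,

$$
|k\delta-l/27|\ge\kappa|k|^{-\tau}\quad\text{for all integers }k\neq0\text{ and }l.\tag{3}
$$

For any $\tau>1$, almost every real number has exponent $\tau$.

**Theorem 3.** *Either let $4<\delta<7$ and set $\tau=0$, or let $\delta$ have exponent $\tau$. Put $\theta=1/(1+\tau)$. For small $\Omega$ and $L\ge\Omega^{-\theta}$, there is a unitary $U_0$, generated by a quasi-local interaction of strength $O(\Omega)$, with the following property. For every string configuration $\sigma$, the initial state $U_0|\sigma\rangle$ satisfies*

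$$
\max_e|\langle n_e(t)\rangle-\sigma_e|\le C\Omega^2,\qquad q_{\rm EA}(t)\ge1-C\Omega^2
\qquad\text{for }|t|\le e^{c\,\Omega^{-\theta}} .
$$

*There are more than $2^L$ such states. For $4<\delta<7$, all lie within $10^{-6}\Omega^2+C\Omega^3$ per atom of the ground-state energy.*

These states include strings kinked at random, whose patterns have no superlattice Bragg peaks (SM, Sec. I). They remain frozen because no finite rearrangement connects two string configurations. The lifetime is independent of system size and involves no Monte Carlo update rule. The theorem also covers almost every detuning in $2<\delta/V_3<4$, the range containing the glass points of Ref. [3].

*Discussion.—*At weak drive, the kagome array has crystalline equilibrium states together with exponentially many long-lived irregular states. Frozen density patterns and a large $q_{\rm EA}$ can therefore occur without a glassy ground state.

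The results have definite limits. We have not computed $\Omega_0$, and Eq. (2) makes the value supplied by our proof very small. We therefore do not decide the phase at $\Omega/V_3\approx0.75$, where Ref. [3] worked. The states inside the two windows remain unidentified. The number of frozen states obtained here is exponential in $L$, rather than in $N$, and they are dressed states rather than bare product states. Finally, all statements concern the third-neighbor model of Refs. [2,3]. Longer-range interactions would compete with the small energy in Eq. (2).

---

# Supplemental Material

Throughout, "symmetric" means invariant under all translations, rotations and reflections of the lattice.

## I. CLASSICAL GROUND STATES

We write $H_0$ as a sum of local terms that can be minimized simultaneously, an *m-potential* in the sense of Ref. [7].

The *star* of a vertex $v$ has six spokes $s_j$, joining $v$ to $v+u_j$, and six rim edges $r_j$, joining $v+u_j$ to $v+u_{j+1}$. Indices are taken modulo 6, and the same symbols denote occupations. Define

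$$
\begin{aligned}
h_v={}&-\mu_s\sum_js_j-\mu_r\sum_jr_j+\sum_{j=0}^2s_js_{j+3}+\frac12\sum_js_j(r_{j+1}+r_{j+4})\\
&+\frac{46}{27}\sum_js_js_{j+2}+\frac23\sum_jr_jr_{j+1}+\frac{V_1}{3}\sum_js_j(s_{j+1}+r_j+r_{j-1}).
\end{aligned}
$$

Each edge occurs twice as a spoke and twice on a rim. A collinear pair occurs in one star, a rhombus pair in two, and a $60^\circ$ pair in three. A $120^\circ$ pair occurs once among spokes and once on a rim. Hence $H_0=\sum_vh_v$ whenever $2\mu_s+2\mu_r=\delta$.

At $\delta=0,4,7,8$, choose respectively

$$
(\mu_s,\mu_r;h_{\min})=(0,0;0),\quad(\tfrac32,\tfrac12;-2),\quad(\tfrac52,1;-4),\quad(\tfrac{11}4,\tfrac54;-5).
$$

Interpolate linearly between these points and set $\epsilon_v=h_v-h_{\min}$. We name the following stars by their occupied edges:

$$
\begin{aligned}
I_j^+&=\{s_j,r_{j+2}\},& I_j^-&=\{s_j,r_{j+3}\},\\
T_j^+&=\{s_j,r_{j+2},r_{j+4}\},& T_j^-&=\{s_j,r_{j+1},r_{j+3}\},\\
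S_j&=\{s_j,s_{j+3}\},& M_j&=\{s_j,s_{j+3},r_{j+1},r_{j+4}\}.
\end{aligned}
$$

**Lemma 1.** *We have $\epsilon_v\ge0$. Its zeros are exactly the stars $I$ for $0<\delta<4$; $I,T,S$ at $\delta=4$; $T,S$ for $4<\delta<7$; and $M$ for $7<\delta\le8$.*

*Proof.* Deleting a member of a $60^\circ$ pair lowers $h_v$ by at least $V_1/3-11/4>0$. It therefore suffices to consider stars without such pairs. The table gives the least interaction energy in each class and the least values of $\epsilon_v$.

| Spokes | Rim dimers $r$ | Interaction | $\delta=4$ | $\delta=7$ | $\delta=8$ |
|---|---|---|---|---|---|
| none | $\le3$ | 0 | 1/2 | 1 | 5/4 |
| none | 4, 5, 6 | $4(r-3)/3$ | 4/3 | 4/3 | 4/3 |
| one | 0 | 0 | 1/2 | 3/2 | 9/4 |
| one | 1, type $I$ | 0 | **0** | 1/2 | 1 |
| one | 1, other | 1/2 | 1/2 | 1 | 3/2 |
| one | 2, type $T$ | 1/2 | **0** | **0** | 1/4 |
| one | 2, other | 2/3 | 1/6 | 1/6 | 5/12 |
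| one | 3 | 5/3 | 2/3 | 1/6 | 1/6 |
| one | 4 | 3 | 3/2 | 1/2 | 1/4 |
| two, at $180^\circ$ | 0, type $S$ | 1 | **0** | **0** | 1/2 |
| two, at $180^\circ$ | 1 | 2 | 1/2 | **0** | 1/4 |
| two, at $180^\circ$ | 2, type $M$ | 3 | 1 | **0** | **0** |
| two, at $120^\circ$ | 0, 1, 2 | $\frac{46}{27}+(0,\frac12,\frac53)$ | 19/27 | 11/54 | 10/27 |
| three | 0 | 46/9 | 47/18 | 29/18 | 67/36 |

At $\delta=0$, $\epsilon_v$ is just the interaction energy. Between two interpolation points, $\epsilon_v$ vanishes exactly when it vanishes at both. ∎

The three crystals have energies per vertex $-\delta/2$, $(2-2\delta)/3$ and $3-\delta$. These attain $h_{\min}$ in their respective intervals. The classical ground states are therefore exactly the configurations made of the listed stars. We call these stars *allowed*, and let $F$ count all other stars. With $E_0=h_{\min}L^2$,

$$H_0-E_0\ge gF,\qquad g=g(\delta)>0.$$

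**The two outer solids.** A star $M_j$ forces the same star at all six neighbors, giving three nematic states. The twelve staggered states are known from Ref. [8]; we verify that there are no others on the infinite lattice.

Suppose the origin is $I_0^+$. Its edge to $(0,-1)$ borders two dimer-free triangles. In $I_j^+$ the only spoke with this property is $s_{j+4}$, and in $I_j^-$ it is $s_{j+2}$. So $(0,-1)$ is $I_3^+$ or $I_5^-$. The latter would put a second dimer at $(-1,0)$ and is excluded. The former gives $(-1,0)$ the edges $s_1,r_4$.

Thus $I_0^+$ at $v$ forces $I_3^+$ at $v+u_4$ and $I_1^-$ at $v+u_3$. This rule and its images under inversion and $x\leftrightarrow y$ force $I_0^+$ at $v\pm(1,1)$. They then fill successive diagonals with $I_0^+,I_3^+,I_4^-,I_1^-$ periodically. Each of the twelve $I$ stars therefore determines one staggered state.

**Rigidity of strings.** Call an edge *interior* to a vertex set $X$ if all four stars containing it are centered in $X$.

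**Lemma 2.** *Let $X$ be connected with $|X|<L/2$. Suppose two configurations have only $T$ and $S$ stars on $X$, and differ at most on its interior edges. Then they are equal.*

*Proof.* Ignoring the edges $r_3,s_4,r_4$, the fifteen stars read, in order of increasing $j$,

$$
\begin{aligned}
S_j:&\quad s_0s_3,\ s_1,\ s_2s_5;\\
T_j^+:&\quad s_0r_2,\ s_1r_5,\ s_2r_0,\ s_3r_1r_5,\ r_0r_2,\ s_5r_1;\\
T_j^-:&\quad s_0r_1,\ s_1r_2,\ s_2r_5,\ s_3r_0,\ r_1r_5,\ s_5r_0r_2.
\end{aligned}
$$

These are all distinct, so the other nine edges determine the star.

Lift $X$ to the plane. Order edges by the height of their midpoints, and then from left to right. Take the last edge on which the configurations differ. According to its direction, it is $r_3$, $s_4$ or $r_4$ for some $v\in X$. The nine determining edges of that star all come later, so the two stars agree. This is a contradiction. ∎

**Randomly kinked strings.** We parametrize a family of the string states of Ref. [2]. Let $\phi:\mathbb Z_L\to\mathbb Z_3$ have increments in $\{0,1\}$. Give $(x,y)$ the label $x-\phi(x+y)$ modulo 3. Occupy $s_0$ at label 0 and $s_1$ at label 2.

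If the preceding increment is 0, labels $0,1,2$ carry the spokes $\{s_0\},\{s_3\},\{s_1,s_4\}$. If it is 1, they carry $\{s_0,s_3\},\{s_4\},\{s_1\}$. So there are no $V_1$ or $V_2$ pairs. A dimer's translates by $\pm u_2$ are empty, and exactly one of its translates by $u_0,u_1$ is occupied. The energy per vertex is therefore $(2-2\delta)/3$, and the pattern is a string configuration. There are $2^L+2$ choices of $\phi$.

Put $\omega=e^{2\pi i/3}$. At a wave vector outside the reciprocal lattice, the Fourier amplitude of the pattern is a bounded combination of sums

$$L\sum_{z=0}^{L-1}\omega^{\pm\phi(z)}e^{ikz}.$$

For independent fair increments, $|\mathbb E\,\omega^{\phi(z)-\phi(z')}|=2^{-|z-z'|}$. Conditioning on periodicity multiplies nonnegative averages by at most 3. The mean squared amplitude is thus $O(L^3)$, whereas a Bragg peak has order $L^4$.

## II. SELECTION OF THE HERRINGBONE

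Let $4<\delta<7$. Set $P_e=1$ if the four stars containing $e$ are allowed, and $P_e=0$ otherwise. Let $\Delta_e$ be the cost of flipping $e$. The second-order energy is

$$K_2=-\frac{\Omega^2}{4}\sum_e\frac{P_e}{\Delta_e}.$$

The interaction felt by an edge is the sum of contributions from its two ends. At an end where it is the spoke $s_j$, the contribution is

$$V_1(s_{j-1}+s_{j+1})+V_2(s_{j-2}+s_{j+2})+s_{j+3}+r_{j+1}+r_{j+4}.$$

Up to symmetry, the values are as follows.

| Star | $s_0$ | $s_1$ | $s_2$ | $s_3$ | $s_4$ | $s_5$ |
|---|---|---|---|---|---|---|
| $S_0$ | $1$ | $V_1+V_2$ | $V_1+V_2$ | $1$ | $V_1+V_2$ | $V_1+V_2$ |
| $T_0^+$ | $1$ | $V_1+1$ | $V_2$ | $2$ | $V_2+1$ | $V_1$ |

Occupied edges have $\Delta_e=\delta-2$. Empty edges between two dimer-containing triangles are of the type $s_5$ in $T_0^+$ at both ends, and have $\Delta_e=2V_1-\delta$.

Every other empty edge borders exactly one dimer-containing triangle. The end touching that dimer contributes $V_1+\alpha$, with $\alpha\in\{1,V_2\}$. The other end contributes $\alpha'\in\{2,V_2,V_2+1\}$. Let $N(\alpha,\alpha')$ count these edges, among those with $P_e=1$. Call such an edge *bad* if exactly one of the equalities $\alpha=1$, $\alpha'=2$ holds. Let $B$ count the bad edges.

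**Lemma 3.** *There is a configuration-independent $E_2$ such that*

$$K_2-E_2\ge c\Omega^2B-C\Omega^2F.$$

*The infinite configurations with no disallowed star and no bad edge are exactly the 18 herringbones. On the torus, these have $K_2=E_2$.*

*Proof.* Let $n_S,n_T$ count the allowed stars. Summed over all stars, the numbers of occupied spokes and rim edges are equal. Thus $2n_S-n_T=O(F)$. Since $n_S+n_T=L^2-F$, we get $n_T=2L^2/3+O(F)$.

The numbers of occupied and doubly blockaded edges are therefore fixed up to $O(F)$. The table also gives

$$
\sum_\alpha N(\alpha,\alpha')=n_T+O(F)\ \text{ for each }\alpha',\qquad
\sum_{\alpha'}N(1,\alpha')=n_T+O(F).
$$

Put $f(z)=1/(V_1+z-\delta)$ and $G(z)=f(1+z)-f(V_2+z)$. Using these constraints to eliminate $N(V_2,\alpha')$ and $N(1,2)$ gives

$$
K_2=E_2+\frac{\Omega^2}{4}\sum_{\alpha'\ne2}N(1,\alpha')\,[G(2)-G(\alpha')]+O(\Omega^2F).\tag{S1}
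$$

Strict convexity of $f$ makes $G$ strictly decreasing. Since $V_2>2$, both brackets are positive. The larger is $G(2)-G(V_2+1)=J$. The same constraints give $B=2\sum_{\alpha'\ne2}N(1,\alpha')+O(F)$, which proves the inequality.

Now suppose all stars are allowed and no edge is bad. Some star is a $T$, because every dimer lies on a rim. By symmetry, take $T_0^+$ at the origin.

Its spoke $s_1$ has $\alpha=1$, so the other end has $\alpha'=2$. The vertex $(0,1)$ is therefore a $T$ with spoke $s_1$. Its rim contains the dimer of the origin, so it is $T_1^-$. Likewise, the spoke $s_3$ of the origin has $\alpha'=2$. This forces $\alpha=1$ at $(-1,0)$, which must also be $T_1^-$.

The reflected rule says that $T_1^-$ at $w$ forces $T_0^+$ at $w+u_0$ and $w+u_4$. Hence the whole diagonal $m=0$ consists of $T_0^+$, and $m=-1$ consists of $T_1^-$.

The edges $s_0$ and $r_4$ of the diagonal $m=0$ force $S_0$ on $m=1$ and $T_3^+$ on $m=2$. Repeating these rules and their symmetry images in both directions gives the periodic sequence

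$$T_0^+,\ S_0,\ T_3^+,\ T_4^-,\ S_1,\ T_1^- .$$

This is the herringbone, which indeed has no bad edge. It has three orientations and six translates. ∎

For every string configuration, Eq. (S1) and $n_T=2N/9$ give

$$0\le K_2-E_2\le J\Omega^2N/18.\tag{S2}$$

For straight strings (constant $\phi$), every end with $\alpha=1$ is paired with $\alpha'=V_2+1$, so the upper bound is attained.

## III. ELIMINATION OF THE DRIVE

We adapt the local transformations of Refs. [9,10], with a Diophantine condition as in Ref. [11]. Related uses of prethermal bounds for frozen and metastable states appear in Ref. [12].

A *term on* a connected vertex set $X$ is an operator that acts on the stars of $X$ and changes only occupations of interior edges. Thus $h_v$ is a term on $\{v\}$, and $\sigma^x_e$ is a term on four vertices. Terms on disjoint sets commute. The commutator of terms on $X$ and $X'$ is a term on $X\cup X'$.

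For an interaction $A=\sum_XA_X$, define

$$\|A\|_a=\max_v\sum_{X\ni v}e^{a|X|}\|A_X\|.$$

Summing over intersecting supports and using $ze^{-\eta z}\le1/(e\eta)$ gives $\|[A,A']\|_{a-\eta}\le4\|A\|_a\|A'\|_a/(e\eta)$. Applying this $k$ times with loss $\eta/k$ yields

$$
\frac1{k!}\|\mathrm{ad}_A^kA'\|_{a-\eta}\le\left(\frac{4\|A\|_a}{\eta}\right)^k\|A'\|_a.\tag{S3}
$$

Fix a symmetric set of allowed stars. Let $P_X$ project onto configurations in which all stars of $X$ are allowed. Set $Q_X=1-P_X$ and $H_X=\sum_{v\in X}h_v$. Terms on $X$ split into blocks labeled by the occupations of the non-interior edges. We need the following condition.

**(N)** For $|X|<L/2$, the allowed configurations in each block have a common value of $H_X$. Every other configuration in that block differs from this value by at least $g|X|^{-\tau}$.

Lemma 1 gives (N) with $\tau=0$ in two cases: for $T,S$ when $4<\delta<7$, and for $I,T,S$ when $\delta=4$.

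It also holds for $T,S$ under Eq. (3), with the choice $\mu_s=\mu_r=\delta/4$. By Lemma 2, each block has at most one allowed configuration. Suppose a rearrangement changes the dimer number by $k$, so that $|k|\le3|X|$. If $k\ne0$, Eq. (3) applies, since all interaction energies lie in $\mathbb Z/27$. If $k=0$, the energy change is independent of $\delta$, and Lemma 1 at $\delta=5$ bounds it below.

**Lemma 4.** *Assume (N), and let $R_0$ be a symmetric finite-range interaction of strength $O(\Omega)$. For small $\Omega$, there is a symmetric unitary $U_0$, generated by an interaction of $\|\cdot\|_1$-norm $O(\Omega)$, such that*

$$U_0^\dagger(H_0+R_0)U_0=H_0+Z+R .$$

*Every term $Z_X$ has $|X|<L/2$ and commutes with $P_X$. With $\theta=1/(1+\tau)$,*

$$\|Z\|_1\le C\Omega,\qquad\|R\|_1\le C\Omega\left(e^{-c\Omega^{-\theta}}+e^{-L/2}\right).$$

*Proof.* Start with $Z_0=0$, and suppose the Hamiltonian has the form $H_0+Z_n+R_n$. For $|X|<L/2$, put

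$$R^o_{n,X}=Q_XR_{n,X}P_X+P_XR_{n,X}Q_X .$$

For larger sets put $R^o_{n,X}=0$. Let $R_n^d=R_n-R_n^o$. In a block with allowed energy $E$, define

$$A_{n,X}=(H_X-E)^{-1}Q_XR_{n,X}P_X-\text{h.c.},$$

and set $A_{n,X}=0$ for larger sets or blocks with no allowed configuration. Then $[A_n,H_0]=-R_n^o$. Condition (N) gives $\|A_n\|_{a-\eta/2}\le C\eta^{-\tau}\|R_n\|_a$.

Conjugating by $e^{A_n}$ produces $Z_{n+1}=Z_n+R_n^d$ and

$$
R_{n+1}=\sum_{k\ge1}\frac{\mathrm{ad}_{A_n}^k(Z_n+R_n)}{k!}-\sum_{k\ge1}\frac{\mathrm{ad}_{A_n}^kR_n^o}{(k+1)!}.
$$

As long as $\|Z_n\|_a+\|R_n\|_a\le C\Omega$, Eq. (S3) gives

$$\|R_{n+1}\|_{a-\eta}\le C_1\Omega\,\eta^{-1-\tau}\|R_n\|_a,$$

provided the prefactor is at most $1/2$. The remainders then decrease geometrically, which maintains the assumed bound.

Start at $a=5$ and take two steps with $\eta=1$, so that $\|R_2\|_3=O(\Omega^3)$. Then take $\lfloor1/\eta\rfloor$ steps with $\eta=(2C_1\Omega)^\theta$. Each halves the remainder, and $a$ stays at least 2. Finally, move the terms of $Z$ with $|X|\ge L/2$ into $R$. Their $\|\cdot\|_1$-norm is at most $C\Omega e^{-L/2}$. Every step preserves the symmetries. ∎

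The construction also gives

$$
Z=R_0^d+\left([A_0,R_0^d]+\tfrac12[A_0,R_0^o]\right)^d+O(\Omega^3).\tag{S4}
$$

Write $Z=K+W$, where $K=\sum_XP_XZ_XP_X$ and $W=\sum_XQ_XZ_XQ_X$. Since $Q_X$ is at most the number of disallowed stars in $X$,

$$\pm W\le C\Omega F.\tag{S5}$$

## IV. STABILITY OF THE CRYSTALS

We follow the gap-stability strategy of Ref. [13]. Our unperturbed gap is only of order $\Omega^2$, so we must track how the estimates depend on it.

Let $\mathcal G$ be one of the three crystal families. Each is a single symmetry orbit, and its members are periodic under $12\mathbb Z^2$. Let $P$ project onto their span, and let $D$ count defects relative to $\mathcal G$. On a connected set without defects, a configuration follows one member of $\mathcal G$, because neighboring balls of radius 30 overlap in a full period.

For an operator $O$ centered at $v$, let $O_r$ be its normalized partial trace onto the ball of radius $r$. Define

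$$t(r)=\|O-O_r\|,\qquad\|O\|_{(k)}=\|O\|+\sup_r(1+r)^kt(r).$$

For a translation-covariant sum $\Phi=\sum_v\Phi_v$, write $\|\Phi\|_{(k)}=\|\Phi_v\|_{(k)}$.

**Lemma 5.** *Let $\Phi$ be symmetric, with Hermitian terms $\Phi_v$ that commute with $P$. There are a scalar $b$ and an operator $Y=PYP$ such that*

$$\pm(\Phi-b-Y)\le C\|\Phi\|_{(4)}D,\qquad\|Y\|\le C_kL^{2-k}\|\Phi\|_{(k)}\ \text{ for all }k.$$

*If $\Phi$ is diagonal, then $Y=0$.*

*Proof.* Distinct crystals differ outside any ball of radius $L/4$. So the off-diagonal part $Y_v$ of $P\Phi_vP$ has norm at most $Ct(L/4)$. Set $Y=\sum_vY_v$. Subtracting $Y_v$ increases $\|\Phi_v\|_{(4)}$ by at most a constant factor and makes every crystal an eigenvector.

Average $\Phi_v-Y_v$ over a $12\times12$ block of translations. Its eigenvalue on $|p\rangle$ becomes $\langle p|\Phi|p\rangle/L^2$, which by symmetry is independent of $p$. After subtracting this value, we have local terms $O$ with $OP=0$.

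Let $\Pi_r$ project onto configurations that match no crystal on the ball of radius $r$. Since $OP=0$, we have $\|O_r(1-\Pi_r)\|\le\sqrt{|\mathcal G|}\,t(r)$. Hence $\tilde O_r=\Pi_rO_r\Pi_r$ is within $Ct(r)$ of $O$. The projectors increase with $r$, so

$$\pm(\tilde O_r-\tilde O_{r-1})\le Ct(r-1)\Pi_r .$$

Now $\Pi_r$ is at most the number of defects in the ball. Telescope in $r$ and sum over centers. The bound follows because $\sum_r(1+r)^2t(r)\le C\|O\|_{(4)}$. ∎

We use two standard tools from Ref. [14]. Below, $k'$ denotes a finite integer depending only on $k$.

1. **Lieb-Robinson bounds.** For a Hamiltonian of bounded $\|\cdot\|_1$-norm, the time evolution of a local operator is within $Ce^{C|t|-cr}$ of an operator on the ball of radius $r$. Consequently, $\|O(t)\|_{(k)}\le C_k(1+|t|)^{k'}\|O\|_{(k')}$. Unit-time evolution under a generator of bounded $\|\cdot\|_{(k')}$-norm is also bounded from $\|\cdot\|_{(k')}$ to $\|\cdot\|_{(k)}$. All constants are independent of $L$.

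2. **Spectral flow.** Suppose a spectral projector $P(s)$ of a smooth path $H(s)$ is isolated by a gap $\gamma/4$. Then $P(s)=U(s)P(0)U(s)^\dagger$, where $U(s)$ is generated by
$$\mathcal D(s)=\int\tilde w(t)\,e^{iH(s)t}H'(s)e^{-iH(s)t}\,dt,\qquad\int|t|^k|\tilde w(t)|\,dt\le C_k\gamma^{-k-1}.$$

**Lemma 6.** *Let $H_*$ and $R$ be symmetric interactions with $\|H_*\|_1\le C_0$. Suppose $H_*P=EP$ and $H_*-E\ge\gamma D$, where $0<\gamma\le1$. There are constants $c,n_0$, independent of $\gamma$, such that the following holds if $\|R\|_1\le c\gamma^{n_0}$ and $L$ is large. There is a symmetric quasi-local unitary $U_1$ with*

$$U_1^\dagger(H_*+R)U_1=\tilde H+Y,\qquad\tilde HP=E'P,\qquad\tilde H-E'\ge\tfrac12\gamma D .$$

*Here $Y=PYP$ is smaller than any inverse power of $L$, and $\|U_1^\dagger n_eU_1-n_e\|\le C\gamma^{-n_0}\|R\|_1$.*

*Proof.* Put $H(s)=H_*+sR$. Let $[0,s_*]\subset[0,1]$ be the largest interval on which the lowest $|\mathcal G|$ levels are separated from the rest by at least $\gamma/4$. On this interval, use the spectral flow $U=U(s)$.

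Choose a real, even Schwartz function $w$ whose Fourier transform is 1 at zero and vanishes outside $(-\gamma/4,\gamma/4)$. By rescaling a fixed function, we may take $\int|t|^k|w|\,dt\le C_k\gamma^{-k}$. The filter

$$\mathcal F_s(O)=\int w(t)\,e^{iH(s)t}Oe^{-iH(s)t}\,dt$$

fixes $H(s)$ and produces operators that commute with $P(s)$. Therefore $U^\dagger H(s)U=H_*+\sum_v\Phi_v$, where each

$$\Phi_v=U^\dagger\mathcal F_s(H_{*v}+sR_v)U-\mathcal F_0(H_{*v})$$

commutes with $P$. Split this as

$$
\Phi_v=sU^\dagger\mathcal F_s(R_v)U+U^\dagger(\mathcal F_s-\mathcal F_0)(H_{*v})U+\big[U^\dagger\mathcal F_0(H_{*v})U-\mathcal F_0(H_{*v})\big].
$$

The first part contains $R$ explicitly. By Duhamel's formula, the second is an integral of commutators with $R$, and the third is an integral of commutators with $\mathcal D$.

Summing absolutely over intersecting balls gives $\|[A,O]\|_{(k)}\le C_k\|A\|_{(k')}\|O\|_{(k')}$ for an interaction $A$. By the Lieb-Robinson and moment bounds, each time integral costs only a finite power of $\gamma^{-1}$. In particular, $\|\mathcal D\|_{(k)}\le C_k\gamma^{-k'}\|R\|_1$.

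For large $n_0$, the finitely many norms of $\mathcal D$ needed here are bounded independently of $\gamma$. We obtain

$$\|\Phi\|_{(4)}\le C\gamma^{1-n_0}\|R\|_1\le Cc\gamma .$$

All higher norms of $\Phi$ are bounded uniformly in $L$. For small $c$, Lemma 5 now gives the asserted decomposition at every $s\le s_*$.

Since $D\ge1-P$, the gap at $s_*$ is at least $\gamma/2-o(1)$. By continuity, $s_*=1$. Take $U_1=U(1)$. The bound on $n_e$ follows from that on $\mathcal D$. ∎

## V. PROOFS OF THE THEOREMS

**Theorem 1.** For the staggered and nematic solids, Sec. I shows that an infinite configuration with only allowed stars belongs to $\mathcal G$. By compactness, every defect lies within a fixed distance of a disallowed star. Thus $D\le CF$ and $H_0-E_0\ge cD$. Apply Lemma 6 with the drive as $R$.

For $4<\delta<7$, first apply Lemma 4 with the drive as $R_0$, and set $H_*=H_0+Z$. By Lemma 2, $K$ is diagonal. In Eq. (S4), the projections of terms that flip one edge, or two different edges, vanish. Flipping the same edge twice gives $-\Omega^2P_e/(4\Delta_e)$. Hence

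$$K=K_2+K',\qquad\|K'\|_1\le C\Omega^3 .$$

The herringbones are eigenvectors of $H_*$ with a common energy $E$. Lemma 3 and compactness give $D\le C(F+B)$. Combine Lemma 3, Eq. (S5), and Lemma 5 applied to $K'$:

$$
H_*-E\ge(g-C\Omega)F+c\Omega^2B-C\Omega^3D\ge c'\Omega^2D .
$$

For small $\Omega$ and large $L$, the remainder in Lemma 4 is smaller than any prescribed power of $\Omega$. So Lemma 6 applies with $\gamma=c'\Omega^2$, and we take $U=U_0U_1$.

This proves (a) and identifies the eigenspace in (b). In all cases, $\|U^\dagger n_eU-n_e\|\le C\Omega$. If $p_e=0$, then $\langle n_e\rangle=\|U^\dagger n_eU|p\rangle\|^2\le C\Omega^2$. If $p_e=1$, use $1-n_e$ instead. All constants can be chosen uniformly on compact sets of detunings.

For (c), a configuration with $k\ge1$ defects is determined by their positions and by the occupations in their balls. There are at most $(CL^2)^k$ such configurations. The min-max principle gives

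$$
\mathrm{Tr}\,e^{-\beta(\tilde H-E')}\le|\mathcal G|+\sum_{k\ge1}\left(CL^2e^{-\beta\gamma/2}\right)^k .
$$

For $\beta\propto L$, both the last sum and $\beta\|Y\|$ tend to zero. ∎

**Theorem 2.** Consider rod patterns with all lengths in $\{1,2\}$. At $\delta=4$, a rod has energy $-2(\ell+1)$, so all these patterns are ground states.

For a $u_0$ rod on $m=0,\dots,\ell$, the formula in Sec. II gives the following interactions. Together with its reflection for $u_1$ rods, this list covers every edge once.

| Edges assigned to the rod | $\ell=1$ | $\ell=2$ |
|---|---|---|
| its $\ell$ dimers | $0$ | $2$ |
| its $\ell$ internal $u_1$ edges | $2V_2+2$ | $V_1+2V_2+1$ |
| its internal $u_2$ edge | absent | $2V_1$ |
| the two $u_0$ edges leaving it | $V_1+2$ | $V_1+3$ |
| the $u_2$ edges joining $m=-1,1$ and $m=\ell-1,\ell+1$ | $V_1+V_2$ | $V_1+2V_2$ |

No entry depends on the neighboring rod lengths, so the diagonal second-order energy is additive over rods. The two crystals have different densities. We can therefore choose $\nu$ so that, including the term $-\nu\Omega^2\sum_e n_e$, both have the same second-order energy $e_*\Omega^2$ per vertex. The pattern with alternating lengths 1 and 2 then has this energy too.

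In that pattern, place the short rods on $m=0,1$ and the long rods on $m=2,3,4$. The dimer $(2,0)$–$(2,-1)$ feels interaction 2. Once it is removed, the empty edge $(1,0)$–$(2,0)$ also feels interaction 2. Moving the dimer there costs no energy. Such moves can be made independently at a well-separated set of positions of positive density. This proves the entropy bound.

Now apply Lemma 4 at $\delta=4$, with allowed stars $I,T,S$ and with $-\nu\Omega^2\sum_e n_e$ included in $R_0$. Flipping one spoke never leaves a star allowed, so $K$ has no first-order part. Equations (S4) and (S5) give

$$U_0^\dagger HU_0=E_0+H_++\Omega^2\mathcal K+O(\Omega^3L^2).$$

Here $H_+=H_0-E_0+W\ge0$ annihilates all classical ground states. The interaction $\mathcal K$ has finite range and is independent of $\Omega$. Between classical ground states, it has the matrix elements of second-order degenerate perturbation theory.

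The move above has intermediate energies 2 and 62, so its matrix element is $-\frac14(\frac12+\frac1{62})\ne0$. At each well-separated position, superpose the two dimer positions with a small fixed mixing angle. The energy gain is linear in the angle, while the diagonal change is quadratic. This trial state has $\langle\mathcal K\rangle\le(e_*-c)L^2$. Since $H_+\ge0$, the transformed true ground state satisfies

$$\langle\mathcal K\rangle\le(e_*-c+C\Omega)L^2 .$$

Conversely, average the local terms of $\mathcal K$ over $12\times12$ blocks. Each averaged term has expectation $e_*$ in all 30 crystals. It changes at most two edges, so it cannot connect two different crystal patches. Its compression to a defect-free neighborhood is therefore the scalar $e_*$.

If a state has defect density $d$, the Cauchy-Schwarz inequality consequently gives $\langle\mathcal K\rangle\ge(e_*-C\sqrt d)L^2$. Thus $d$ is bounded below for small $\Omega$. Undoing $U_0$ changes $d$ by only $O(\Omega)$. ∎

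**Theorem 3.** Apply Lemma 4 with allowed stars $T,S$. By Lemma 2, $P_X$ has rank at most one in each block. Every string configuration $|\sigma\rangle$ is therefore an exact eigenvector of $H_0+Z$.

Let $\tilde n_e=U_0^\dagger n_eU_0$. This operator has exponentially decaying tails. As in the proof of Theorem 1, its expectation in $|\sigma\rangle$ is $\sigma_e+O(\Omega^2)$. That expectation is constant under $H_0+Z$.

Duhamel's formula and the Lieb-Robinson bound in two dimensions give

$$
|\langle n_e(t)\rangle-\langle n_e(0)\rangle|
\le\int_0^{|t|}\big\|[R,\tilde n_e(\pm t')]\big\|\,dt'
\le C\|R\|_1(1+|t|)^3,
$$

where $\tilde n_e(\pm t')$ is evolved with $H_0+Z$. For $L\ge\Omega^{-\theta}$, Lemma 4 gives $\|R\|_1\le Ce^{-c\Omega^{-\theta}}$. The right-hand side is thus $O(\Omega^2)$ up to time $e^{c\Omega^{-\theta}/4}$.

Every string configuration has filling $2/9$, so the bound on occupations implies $q_{\rm EA}(t)\ge1-C\Omega^2$. The number of states was bounded in Sec. I. For $4<\delta<7$, the energy estimate follows from $H_*\ge E$, Eq. (S2), and $J/18<10^{-6}$. ∎
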